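\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}

\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bH}{{\bf H}}
\newcommand{\var}{\varepsilon}
\newcommand{\wi}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Quasi-isometric sections, spectral gaps\\ and virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finitely presented groups $Q$ for which every extension of
$Q$ by a finitely presented group has a quasi-isometric section: they are the
virtually free groups. In particular, the section theorems of Mosher and of
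Neumann-Reeves do not extend to finitely presented kernels over a surface
group. We further show that over a closed hyperbolic $4$-manifold group the
section can fail to exist even for a free abelian kernel of finite rank. Both
proofs rest on exponentially weighted estimates for non-unitary
representations.
\end{abstract}

\section{Introduction}\label{s1}

Let
\begin{equation}\label{1.1}
1\longrightarrow N\longrightarrow\Gamma\stackrel{p}{\longrightarrow}Q
\longrightarrow 1
\end{equation}
be an exact sequence of finitely generated groups, and let $S=S^{-1}$ be a
finite generating set of $Q$. A map $\sigma:Q\to\Gamma$ with
$p\circ\sigma={\rm Id}$ is a {\it quasi-isometric section} if it is a
quasi-isometric embedding for the word metrics. As $p$ is Lipschitz, this
amounts to the finiteness of the set
\begin{equation}\label{1.2}
\{\sigma(q)^{-1}\sigma(qs):\ q\in Q,\ s\in S\}.
\end{equation}
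Such a section need not exist. The standard example is the integer Heisenberg
group, viewed as an extension of $\bZ^2$ (cf. \cite[Example 5.9]{T}).

There are two basic existence theorems, and both come from negative curvature.
In \cite{Mo}, Mosher proved that a quasi-isometric section exists whenever
the kernel $N$ is non-elementary hyperbolic. This was extended by Pal \cite{P}
to cusp preserving extensions with relatively hyperbolic kernel, and by Mj and
Sardar \cite{MS} to metric bundles with hyperbolic fibers. On the side of the
quotient, Neumann and Reeves \cite{NR} proved that a central extension of a
hyperbolic group by a finitely generated abelian group is defined by a bounded
cocycle. By Gersten \cite{Ge}, it then has a quasi-isometric section. Central
extensions of other groups are studied from this point of view in \cite{KL},
\cite{FS} and \cite{AM}.

Each of these theorems restricts the kernel. They leave open whether
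hyperbolicity of $Q$ alone gives a section when all three groups are finitely
presented, even for a surface group $Q$. More generally, one can ask which
quotients have this property. Our first result is the complete answer.

\begin{thm}\label{t1.1}
For a finitely presented group $Q$, the following are equivalent.

i) Every extension (\ref{1.1}) with $N$ finitely presented has a
quasi-isometric section.

ii) $Q$ is virtually free.
\end{thm}

The kernels that we construct for Theorem \ref{t1.1} are large. For a suitable
hyperbolic quotient, one can take the kernel to be $\bZ^d$, and the theorem of
Neumann and Reeves is then replaced by its opposite.

\begin{thm}\label{t1.2}
There exist a closed oriented hyperbolic $4$-manifold $B$ and an action of
$Q=\pi_1(B)$ on $L=\bZ^d$ with the following properties.

i) The group $H^2(Q,L)$ has rank $d\,\chi(B)>0$.

ii) An extension of $Q$ by the module $L$ has a quasi-isometric section if and
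only if its class in $H^2(Q,L)$ has finite order.
\end{thm}

We know of no earlier example of an extension with hyperbolic quotient,
finitely presented kernel and no quasi-isometric section.

A quasi-isometric section exists whenever (\ref{1.1}) is the homotopy sequence
of a topologically flat bundle with closed connected fiber. Theorem \ref{t1.2}
therefore gives an obstruction in the realization problems surveyed in
\cite{MT}. Its proof yields a more precise statement.

\begin{cor}\label{t1.3}
Let $B$, $Q$, $L$ be as in Theorem \ref{t1.2}, and let
${\bf T}=(L\otimes\bR)/L$.

i) A ${\bf T}$-bundle over $B$ with monodromy $L$ is not topologically flat if
its Euler class in $H^2(B,L)$ has infinite order.

ii) Every action of $Q$ on ${\bf T}$ by homeomorphisms which induces the given
action on $\pi_1({\bf T})=L$ is semiconjugate to an affine action, by a
continuous map homotopic to the identity.
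\end{cor}

For lattices of higher rank, semiconjugacies of this kind were obtained by
Margulis and Qian \cite{MQ} and, for actions which lift to the universal
cover, by Brown, Rodriguez Hertz and Wang \cite{BRW}. Here the lattice has
rank one, and neither a lift nor an invariant measure is assumed.

Both theorems are proved by the same mechanism. A quasi-isometric section
produces a bounded primitive of the extension class. For a unitary flat vector
bundle over a closed negatively curved manifold, every closed $2$-form acquires
a bounded primitive on the universal cover (compare \cite{Gr}). For a
non-unitary bundle, the flat connection distorts lengths exponentially. If the
rate of distortion is large compared with the growth of $Q$, a bounded
primitive contributes nothing at infinity. In Theorem \ref{t1.2}, this is
expressed by a spectral gap. In Theorem \ref{t1.1}, we use the regular
representation of $Q$ conjugated by exponential weights, and the main task is
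to build these infinite dimensional representations into a finitely presented
kernel.

The plan of the paper is the following. Section \ref{s2} treats kernels of
finite rank and contains the proofs of Theorem \ref{t1.2} and Corollary
\ref{t1.3}. Section \ref{s3}, which can be read independently, contains the
proof of Theorem \ref{t1.1}.

\section{Flat vector bundles and abelian extensions}\label{s2}

In this section, we construct an integral flat vector bundle over a hyperbolic
$4$-manifold whose Laplacian has a large spectral gap in degrees $0$ and $1$.
We deduce that no nonzero harmonic $2$-form has a bounded primitive on the
universal cover.

In Section \ref{s2.1}, we relate sections to group actions. In Section
\ref{s2.2}, we define $B$ and $L$. The spectral gap is computed in Section
\ref{s2.3} and applied to bounded forms in Section \ref{s2.4}. Sections
\ref{s2.5} and \ref{s2.6} contain the proofs of Theorem \ref{t1.2} and
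Corollary \ref{t1.3}.

\subsection{Cocompact actions and sections}\label{s2.1}

The following is the argument of \cite{Mo}, where it is applied to the space
of triples of boundary points of $N$.

\begin{lemma}\label{t2.1}
Suppose that $\Gamma$ acts by homeomorphisms on a manifold $Y$, that $N$ acts
properly discontinuously, and that $D\subset Y$ is compact with $ND=Y$. For
$y\in Y$, choose a section $\sigma$ with $\sigma(q)^{-1}y\in D$ for all $q$.
Then the set (\ref{1.2}) is contained in a finite set which does not depend on
$y$ or $\sigma$.
\end{lemma}

\begin{proof}
The element $\gamma=\sigma(q)^{-1}\sigma(qs)$ lies over $s$ and satisfies
$\gamma D\cap D\neq\emptyset$. Each coset of $N$ contains only finitely many
such elements.
\end{proof}

\subsection{An integral flat vector bundle}\label{s2.2}

Let $k=\bQ(\sqrt2)$, ${\cal O}=\bZ[\sqrt2]$ and
$f=-\sqrt2\,x_0^2+x_1^2+\cdots+x_4^2$. The two real embeddings of $k$ send
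$SO(f,k)$ into $SO(4,1)$ and $SO(5)$ respectively. Let $Q$ be a torsion free
subgroup of finite index of $SO(f,{\cal O})$ which is contained in the identity
component of $SO(4,1)$. It is a cocompact lattice, so that
$B=Q\backslash\bH^4$ is a closed oriented hyperbolic manifold.

Let $W$ be the irreducible representation of $SO(f)$ of highest weight
$(3,3)$. It is the eigenspace of the Casimir operator on
${\rm Sym}^3(\Lambda^2k^5)$ for the largest eigenvalue. Hence it is defined
over $k$ and contains a $Q$-invariant ${\cal O}$-lattice $W_{\cal O}$. Let
$W'_{\cal O}$ be the Galois conjugate module. The exchange of the two factors
is a semilinear involution of $W_{\cal O}\otimes_{\cal O}W'_{\cal O}$ which
commutes with $Q$. Let $L$ be its group of fixed points. By Galois descent,
\begin{equation}\label{2.1}
V:=L\otimes\bR=W_\bR\otimes W'_\bR,
\end{equation}
where $Q$ acts on $W_\bR$ through $SO(4,1)$ and on $W'_\bR$ through $SO(5)$.
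The rank of $L$ is $d=84^2$.

Write $\mathfrak{so}(4,1)=\mathfrak{so}(4)\oplus\mathfrak p$. The matrices
$X_i=E_{i0}+E_{0i}$, $1\leq i\leq4$, form an orthonormal basis of
$\mathfrak p$ for the metric of curvature $-1$, and
$[X_i,X_j]=Y_{ij}:=E_{ij}-E_{ji}$. Choose an inner product on $W_\bR$ for which
the $X_i$ are symmetric and the $Y_{ij}$ are antisymmetric, and an
$SO(5)$-invariant inner product on $W'_\bR$. At the point $x=g\,SO(4)$ of
$\bH^4$, set
\begin{equation}\label{2.2}
|v|_x=|(g^{-1}\otimes1)v|,\qquad v\in V.
\end{equation}
This is a $Q$-invariant metric on the trivial flat bundle $\bH^4\times V$. It
descends to the flat bundle $F=\bH^4\times_QV$ over $B$. All norms and adjoints
in this section refer to (\ref{2.2}).

\subsection{A spectral gap}\label{s2.3}

Let $d$ be the exterior differential on $V$-valued forms, and let $D=d+d^*$.

\begin{prop}\label{t2.2}
Let $u$ be a smooth form of degree $0$ or $1$, either on $B$ with values in
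$F$, or on $\bH^4$ with values in $V$ and with compact support. Then
\begin{equation}\label{2.3}
\|Du\|^2\geq3\|u\|^2.
\end{equation}
\end{prop}

\begin{proof}
We use the method of Matsushima-Murakami \cite{MM} and Raghunathan \cite{R}.
Write $d=d^e+T$, where $d^e$ is defined by the canonical metric connection and
$T=\sum_ie^i\wedge X_i$. Since $T$ is parallel, the mixed terms in $D^2$
cancel, and
\begin{equation}\label{2.4}
D^2=d^ed^{e*}+d^{e*}d^e+{\cal R},\qquad
{\cal R}=TT^*+T^*T=\sum_iX_i^2+\sum_{i,j}e^i\wedge i_{e_j}Y_{ij}.
\end{equation}
It suffices to show that ${\cal R}\geq3$ in degrees $0$ and $1$. The factor
$W'_\bR$ plays no role in this.

The Casimir operator $\sum_iX_i^2-\sum_{i<j}Y_{ij}^2$ acts on the
representation of highest weight $(\lambda_1,\lambda_2)$ by
$\lambda_1(\lambda_1+3)+\lambda_2(\lambda_2+1)$. On $W$ this equals $30$. The
operator $-\sum_{i<j}Y_{ij}^2$ acts on the representation of
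$\mathfrak{so}(4)$ of highest weight $\mu$ by
$C(\mu)=\mu_1(\mu_1+2)+\mu_2^2$. By the branching rule, the highest weights
which occur in $W$ are $\mu=(3,m)$ with $|m|\leq3$. On such a component,
\begin{equation}\label{2.5}
\sum_iX_i^2=30-15-m^2\geq6.
\end{equation}
This settles degree $0$.

In degree $1$, the last term of (\ref{2.4}) is $\sum_{i<j}Y_{ij}\otimes Y_{ij}$,
acting on $\bR^4\otimes W_\bR$. On the component of highest weight $\tau$ of
the tensor product of $\bR^4$ with the component $\mu$, it equals
$\frac12(3+C(\mu)-C(\tau))$. The possible weights $\tau$ are $(4,m)$, $(2,m)$
and $(3,m\pm1)$, and the corresponding values are $-3$, $5$ and $1\mp m$. All
are at least $-3$. Together with (\ref{2.5}), this gives ${\cal R}\geq3$.
\end{proof}

\subsection{Bounded primitives}\label{s2.4}

Put $a=8/5$, so that $3/2<a<\sqrt3$. For $o\in\bH^4$, set
$r=(1+{\rm dist}(o,\cdot)^2)^{1/2}$. Then $r$ is smooth and $|dr|\leq1$. Since
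the volume of balls in $\bH^4$ grows like $e^{3r}$, the function $e^{-ar}$ is
square integrable. The next lemma is an estimate of Agmon type \cite{Ag}.

\begin{lemma}\label{t2.3}
Let $\gamma$ be a smooth $V$-valued form on $\bH^4$ of degree $0$ or $1$. If
$D^2\gamma=0$ and $e^{-ar}\gamma\in L^2$, then $\gamma=0$.
\end{lemma}

\begin{proof}
For a smooth real function $\psi$ with compact support, one has
\[
0=\langle D\gamma,D(\psi^2\gamma)\rangle
=\|D(\psi\gamma)\|^2-\big\||d\psi|\gamma\big\|^2.
\]
By (\ref{2.3}), $\sqrt3\,\|\psi\gamma\|\leq\big\||d\psi|\gamma\big\|$. Take
$\psi=e^{-ar}\kappa(r/n)$, where $\kappa$ is a cut-off function equal to $1$
near $0$, and let $n\to+\infty$. One gets
$\sqrt3\,\|e^{-ar}\gamma\|\leq a\|e^{-ar}\gamma\|$, and so $\gamma=0$.
\end{proof}

In particular, a bounded flat section vanishes. By the cocompactness of $Q$,
this says that
\begin{equation}\label{2.6}
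\mbox{no nonzero vector of $V$ has a bounded $Q$-orbit.}
\end{equation}

\begin{prop}\label{t2.4}
There is $C>0$ with the following property. If $\beta$ is a bounded smooth
$V$-valued $1$-form on $\bH^4$ with $d^*d\beta=0$, then $\beta=du$ for a smooth
section $u$ with
\begin{equation}\label{2.7}
\sup|u|\leq C\sup|\beta|.
\end{equation}
In particular, $d\beta=0$.
\end{prop}

\begin{proof}
We may assume that $\sup|\beta|\leq1$. Let ${\cal D}$ be the completion of the
space of compactly supported smooth sections for the norm $\|dU\|$. By
(\ref{2.3}), ${\cal D}\subset L^2$. The bilinear form
\[
{\cal B}(U,U')=\langle dU+aU\,dr,\ dU'-aU'dr\rangle
\]
is bounded on ${\cal D}$, and
\[
{\cal B}(U,U)\geq\|dU\|^2-a^2\|U\|^2\geq\Big(1-\frac{a^2}3\Big)\|dU\|^2.
\]
By the Lax-Milgram lemma, there is $U\in{\cal D}$ such that
\begin{equation}\label{2.8}
{\cal B}(U,U')=\langle e^{-ar}\beta,\ dU'-aU'dr\rangle
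\quad\mbox{for all }U'\in{\cal D},
\end{equation}
and $\|U\|$ is bounded independently of $o$ and $\beta$.

Set $u=e^{ar}U$ and $\gamma=\beta-du$. Then (\ref{2.8}) says that
$d^*\gamma=0$, and $u$ is smooth by elliptic regularity. Moreover,
$e^{-ar}\gamma\in L^2$ and $D^2\gamma=d^*d\beta=0$. Lemma \ref{t2.3} gives
$\beta=du$.

The sections $u$ obtained from two base points differ by a flat section, to
which Lemma \ref{t2.3} applies. Thus $u$ does not depend on $o$, and its
$L^2$-norms on all unit balls are uniformly bounded. Flat parallel transport
inside a unit ball has uniformly bounded norm, and $|du|\leq1$. Hence
$|u(o)|\leq C'(|u(x)|+1)$ whenever ${\rm dist}(o,x)\leq1$, with a uniform $C'$.
Averaging over $x$ gives (\ref{2.7}).
\end{proof}

\subsection{A proof of Theorem \ref{t1.2}}\label{s2.5}

By Proposition \ref{t2.2} and Hodge theory, $H^0(B,F)=H^1(B,F)=0$. Both factors
in (\ref{2.1}) are self-dual, so Poincar\'e duality gives
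$H^3(B,F)=H^4(B,F)=0$. Therefore $\dim H^2(B,F)=d\,\chi(B)$, which is positive
by the Gauss-Bonnet-Chern formula. Since $H^2(B,F)=H^2(Q,L)\otimes\bR$, this
proves i).

Let $e\in H^2(Q,L)$ be the class of an extension $\Gamma$. If $e$ has finite
order, then the induced extension of $Q$ by $V$ splits. Hence $\Gamma$ acts on
$V$ by affine maps, with linear part given by $Q$ and with $L$ acting by
translations. Lemma \ref{t2.1} provides a quasi-isometric section.

For the converse, choose $\varphi\in C^\infty_c(\bH^4)$ whose translates
$\varphi_q$, $q\in Q$, add up to $1$. For any function $c:Q^{j+1}\to V$, put
\begin{equation}\label{2.9}
\Psi(c)=\sum_{q_0,\dots,q_j}c(q_0,\dots,q_j)\,
\varphi_{q_0}d\varphi_{q_1}\wedge\cdots\wedge d\varphi_{q_j}.
\end{equation}
Then $d\Psi(c)=\Psi(\delta c)$, where $\delta$ is the homogeneous coboundary.
On equivariant cochains, $\Psi$ induces the usual isomorphism
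$H^*(Q,V)\simeq H^*(B,F)$. Only boundedly many terms of (\ref{2.9}) are nonzero
at each point, and in these terms the elements $q_0^{-1}q_i$ belong to a fixed
finite set. On the support of $\varphi_{q_0}$, the norm $|v|_x$ is uniformly
comparable with $|q_0^{-1}v|$. Consequently, $\Psi(c)$ is bounded as soon as
$q_0^{-1}c(q_0,\dots,q_j)$ is bounded over these terms.

Let $\sigma$ be a quasi-isometric section, and define
\begin{equation}\label{2.10}
b(q_0,q_1)=\sigma(q_0)\,\sigma(q_0^{-1}q_1)\,\sigma(q_1)^{-1}\in L.
\end{equation}
With $L$ written additively, one finds that
\[
\delta b(q_0,q_1,q_2)=q_0\cdot\Big(\sigma(q_0^{-1}q_1)\,
\sigma(q_1^{-1}q_2)\,\sigma(q_0^{-1}q_2)^{-1}\Big).
\]
This is the equivariant cocycle which represents $e$. On the other hand,
\[
q_0^{-1}\cdot b(q_0,q_1)=\sigma(q_0^{-1}q_1)\,\sigma(q_1)^{-1}\sigma(q_0)
\]
takes finitely many values when $q_0^{-1}q_1$ stays in a finite set, because
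(\ref{1.2}) is finite. Thus $\Psi(b)$ is bounded.

Let $\alpha$ be the lift to $\bH^4$ of the harmonic form on $B$ which
represents the image of $e$. After adding to $\Psi(b)$ the lift of a $1$-form
on $B$, we obtain a bounded smooth form $\beta$ with $d\beta=\alpha$. Since
$d^*\alpha=0$, Proposition \ref{t2.4} shows that $\alpha=0$. Hence $e$ has
finite order, and Theorem \ref{t1.2} is proved.

\subsection{A proof of Corollary \ref{t1.3}}\label{s2.6}

Suppose that $Q$ acts on ${\bf T}$ as in ii). Let $Y$ be the universal cover of
${\bf T}$, and let $\Gamma$ be the group of pairs formed by an element of $Q$
and a lift of its action to $Y$. Then $\Gamma$ is an extension of $Q$ by $L$.
It is the fundamental group of the flat bundle $\bH^4\times_Q{\bf T}$, and its
class is the Euler class of that bundle. By Lemma \ref{t2.1} and Theorem
\ref{t1.2}, this class has finite order. This proves i).

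As in Section \ref{s2.5}, $\Gamma$ now acts affinely on $V$. Fix a compact set
$D_0\subset Y$ whose interior meets every $L$-orbit. Given $y\in Y$, choose
$\sigma$ as in Lemma \ref{t2.1} for this set, and put $v(q)=\sigma(q)\cdot0$.
Since
\[
q_0^{-1}\big(v(q_1)-v(q_0)\big)=\sigma(q_0)^{-1}\sigma(q_1)\cdot0,
\]
the form $d\Psi(v)=\Psi(\delta v)$ is bounded independently of $y$. By
Proposition \ref{t2.4}, $\Psi(v)$ is the sum of a constant $h(y)\in V$ and a
uniformly bounded section. Evaluating on a $Q$-orbit in $\bH^4$, one sees that
\[
\sigma(q)^{-1}\cdot h(y)=q^{-1}\big(h(y)-v(q)\big)
\]
is bounded independently of $q$ and $y$. Any $\gamma\in\Gamma$ with
$\gamma^{-1}y\in D_0$ has the form $\sigma(q)l$, with $l$ in a fixed finite
subset of $L$. Hence there is a compact set $D_1\subset V$ such that, for all
$y$ and $\gamma$,
\begin{equation}\label{2.11}
\gamma^{-1}y\in D_0\ \Longrightarrow\ \gamma^{-1}\cdot h(y)\in D_1.
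\end{equation}

By (\ref{2.6}), property (\ref{2.11}) determines $h(y)$. It does so even if it
is only required for those $\gamma$ with $\gamma^{-1}y$ in the interior of
$D_0$, since such elements exist over every $q\in Q$. It follows that
$h:Y\to V$ is $\Gamma$-equivariant. If $y_n\to y$, then $h(y_n)$ is bounded by
(\ref{2.11}), and each of its limit points has the weaker property just
described. Thus $h(y_n)\to h(y)$, and $h$ is continuous.

The induced map ${\bf T}\to V/L={\bf T}$ is the required semiconjugacy. It
induces the identity on $L$, so it is homotopic to the identity. This proves
ii).

\section{Heisenberg groups and finitely presented kernels}\label{s3}

We now turn to an arbitrary finitely presented quotient $Q$. The kernel will be
the semidirect product of a Heisenberg group over a non-commutative ring $R$
with a group which acts on it by unitary matrices. The unitary matrices make
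the kernel finitely presented without affecting any estimate in Hilbert space.
The group $Q$ acts through units of $R$ which are far from unitary.

In Section \ref{s3.1}, we introduce the rings and the Heisenberg groups. In
Section \ref{s3.2}, we express ring relations as relations between unitary
matrices, and in Section \ref{s3.3} we prove finite presentability. The
extension is defined in Section \ref{s3.4}. In Section \ref{s3.5}, we derive
from a quasi-isometric section an inequality for loops in $Q$. In Section
\ref{s3.6}, we show that this inequality forces $Q$ to be virtually free.

\subsection{Heisenberg groups over rings with involution}\label{s3.1}

Let $G_0$ be a finitely presented group. Set
$G=G_0\times\langle t\rangle\times\langle\var\rangle$, where $t$ has infinite
order and $\var$ has order two, and
\begin{equation}\label{3.1}
A=\bZ[G]\big/\big(1+\var,\ 2(t+t^{-1})-1\big).
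\end{equation}
The formula $g^*=g^{-1}$ defines an involution of $A$. Note that $2$ is
invertible in $A$, and that every element of $A$ is a sum of elements of $G$.

\begin{defn}\label{t3.1}
An {\it admissible ring} is a quotient $R=A/I$, where $I$ is the two-sided
ideal generated by finitely many elements $a_\nu$ and their adjoints $a_\nu^*$.
A {\it representation} of $R$ is a unital $*$-homomorphism to the bounded
operators on a complex Hilbert space, which sends $t$ to the scalar
$\zeta=(1+\sqrt{-15})/4$.
\end{defn}

Here $|\zeta|=1$ and $\zeta+\overline\zeta=1/2$. In a representation, the
elements of $G$ are unitary. Hence the operator norm of a given element of $R$
is bounded independently of the representation.

Choose $m=4^b$, $b\geq1$, so large that for every $\nu$ one can write
\begin{equation}\label{3.2}
2a_\nu=g_{\nu,1}+\cdots+g_{\nu,m},\qquad g_{\nu,j}\in G.
\end{equation}
This is possible because $2a_\nu$ is a sum of an even number of elements of
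$G$, to which one may add $1+\var=0$ any number of times.

Let $M=R^{m+1}$ be the module of column vectors, with basis $e_0,\dots,e_m$.
For $v,v'\in M$, write $v^*v'=\sum_iv_i^*v'_i$. Let
$R^-=\{z\in R:z^*=-z\}$. The Heisenberg group is $K=M\times R^-$, with the
product
\begin{equation}\label{3.3}
(v,z)(v',z')=(v+v',\ z+z'+v^*v'-v'^*v).
\end{equation}
The commutator of these two elements is $(0,2(v^*v'-v'^*v))$. In particular,
\begin{equation}\label{3.4}
[(e_0,0),(e_0z,0)]=(0,4z)\qquad\mbox{for }z\in R^-,
\end{equation}
so that $[K,K]=R^-$. A unitary matrix $h$ over $R$ acts on $K$ by
$h(v,z)=(hv,z)$.

\subsection{Ring relations and unitary matrices}\label{s3.2}

Let $H_1=G^{m+1}\rtimes\mathfrak S_{m+1}$, the factors being indexed by
$0,\dots,m$. We write $g^{(i)}\in G^{(i)}$ for the copy of $g\in G$ in the
$i$-th factor, and $\Delta(g)=g^{(0)}\cdots g^{(m)}$. The group
\[
H_2=\big\langle H_1,\omega\ \big|\ \omega^2=1,\
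[\omega,\Delta(g)]=1\mbox{ for }g\in G\big\rangle
\]
is finitely presented.

Let $(\eta_{ij})_{1\leq i,j\leq m}$ be the Sylvester-Hadamard matrix. It is
symmetric, its entries are $\pm1$, those of its first row are all $1$, and its
square is $m$ times the identity. We map $H_2$ to the unitary matrices of size
$m+1$ over $A$ as follows. The group $H_1$ acts by monomial matrices. The
element $\omega$ fixes $e_0$, and acts on the span of $e_1,\dots,e_m$ by
$2^{-b}(\eta_{ij})$.

The resulting $*$-homomorphism
\begin{equation}\label{3.5}
\bZ[H_2]\longrightarrow{\rm Mat}_{m+1}(A)
\end{equation}
is onto. Indeed, its image contains the scalar
$1/2=\Delta(t)+\Delta(t)^{-1}$, the matrices $E_{ii}=(1-\var^{(i)})/2$, the
permutation matrices and the matrices $g^{(i)}$.

Let $J\in\mathfrak S_{m+1}$ be the transposition of $0$ and $1$. Put
\begin{equation}\label{3.6}
P_\nu=\omega\,g_{\nu,1}^{(1)}\cdots g_{\nu,m}^{(m)}\,\omega,\qquad
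y_\nu=\big[P_\nu\var^{(1)}P_\nu^{-1},\ J\big].
\end{equation}
By (\ref{3.2}), the $(1,1)$ entry of the matrix $P_\nu$ is $2a_\nu/m$. This way
of placing a sum of unitaries in a corner of a unitary matrix is borrowed from
quantum computation (cf. \cite{CW}). Let $H$ be the quotient of $H_2$ by the
relations $y_\nu=1$. It is finitely presented.

\begin{lemma}\label{t3.2}
The map (\ref{3.5}) induces a surjective $*$-homomorphism
$\bZ[H]\to{\rm Mat}_{m+1}(R)$, and $M$ is a finitely presented $\bZ[H]$-module.
\end{lemma}

\begin{proof}
We first show that the two-sided ideal ${\cal I}$ of ${\rm Mat}_{m+1}(A)$
generated by the matrices $y_\nu-1$ is ${\rm Mat}_{m+1}(I)$. Put
$Z_\nu=P_\nu E_{11}P_\nu^{-1}$. Since
$P_\nu\var^{(1)}P_\nu^{-1}=1-2Z_\nu$, the ideal ${\cal I}$ is also generated by
the matrices $JZ_\nu-Z_\nu J$. The row and the column of index $0$ of $Z_\nu$
vanish. Those of index $1$ vanish modulo $I$, because the $(1,1)$ entries of
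$P_\nu$ and $P_\nu^{-1}=P_\nu^*$ lie in $I$. Hence
${\cal I}\subset{\rm Mat}_{m+1}(I)$. Conversely,
\[
E_{00}(JZ_\nu-Z_\nu J)P_\nu E_{10}=E_{01}P_\nu E_{10}=\frac{2a_\nu}mE_{00},
\]
and ${\cal I}$ is stable under $*$ because the $y_\nu$ are unitary. This gives
the opposite inclusion. The first assertion follows, and so does the identity
\[
M=\bZ[H]\otimes_{\bZ[H_2]}A^{m+1}.
\]

It remains to present $A^{m+1}$ finitely over $\bZ[H_2]$. Take the generators
$e_i$ and the following relations, where $g$ runs over a finite generating set
of $G$, $j\neq i$ and $\pi\in\mathfrak S_{m+1}$:
\[
g^{(j)}e_i=e_i,\qquad\pi e_i=e_{\pi(i)},\qquad\var^{(i)}e_i=-e_i,\qquad
2\big(t^{(i)}+(t^{(i)})^{-1}\big)e_i=e_i.
\]
Add for each $i$ one relation which expresses $\omega e_i$ as an element of
$\Sigma=\sum_j\bZ[G^{(j)}]e_j$. In the module so presented, $\Sigma$ is stable
under $H_1$. It is stable under $\omega$ as well, since
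$\omega g^{(i)}e_i=\omega\Delta(g)e_i=\Delta(g)\omega e_i$. Thus $\Sigma$ is
the whole module. The two relators in (\ref{3.1}) are central in $\bZ[G]$, so
the obvious surjection $\bZ[G]^{m+1}\to\Sigma$ factors through $A^{m+1}$. Hence
the natural map $\Sigma\to A^{m+1}$ is an isomorphism.
\end{proof}

\subsection{A finite presentation}\label{s3.3}

By Lemma \ref{t3.2}, $H$ acts on $K$ through unitary matrices. Set
\begin{equation}\label{3.7}
N=K\rtimes H.
\end{equation}
The subgroup $R^-$ is central in $N$.

\begin{thm}\label{t3.3}
For every admissible ring $R$, the group $N$ is finitely presented.
\end{thm}

\begin{proof}
We obtain infinitely many commutation relations by conjugating finitely many,
as in the constructions of Baumslag \cite{Ba}, Abels \cite{Ab} and
Krsti\'c-McCool \cite{KM}.

Put $x_i=(e_i,0)$ and $x_i(g)=g^{(i)}x_i(g^{(i)})^{-1}=(e_ig,0)$. The images of
the $x_i(g)$ generate $M$. Since $[K,K]=R^-$ is central, the $x_i(g)$ generate
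$K$. Let $\wi N$ be obtained from $H$ by adding generators $x_0,\dots,x_m$ and
the following finitely many relations, all of which hold in $N$.

(a) For $j\neq i$, $x_i$ commutes with $x_j$ and with $G^{(j)}$. Moreover,
$\pi x_i\pi^{-1}=x_{\pi(i)}$ for $\pi\in\mathfrak S_{m+1}$, and $\omega$
commutes with $x_0$.

(b) Each $\omega x_i\omega$ equals a chosen word in the elements $x_j(g)$.

(c) $\omega x_i^{2^b}\omega=\prod_{j=1}^mx_j^{\eta_{ji}}$ for $i=1,2$.

(d) Fix a finite presentation of the $\bZ[H]$-module $M$ on the generators
$e_i$. For each relator, we impose one word in the $H$-conjugates of the $x_i$
which abelianizes to that relator and is trivial in $K$.

The words in (d) exist: an arbitrary lift of a relator has its value in
$R^-=[K,K]$, and can be corrected by commutators.

Let $\wi K$ be the normal closure of the $x_i$ in $\wi N$, so that
$\wi N=\wi K\rtimes H$. We must show that the surjection $\wi K\to K$ is
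injective. By (d), it induces an isomorphism $\wi K/[\wi K,\wi K]\simeq M$. It
is therefore enough to prove injectivity on $[\wi K,\wi K]$.

Let $K_i\subset\wi K$ be generated by the $x_i(g)$, $g\in G$. Conjugate the
relation $[x_i,x_j]=1$ by $g^{(i)}g'^{(j)}$. One finds that $K_i$ commutes with
$K_j$ for $j\neq i$. By (a), it also commutes with $G^{(j)}$ and with the
permutations which fix $i$. Since $x_i(g)=\Delta(g)x_i\Delta(g)^{-1}$, the
element $\omega$ centralizes $K_0$, and by (b) it normalizes $K_0\cdots K_m$.
Thus
\[
\wi K=K_0K_1\cdots K_m.
\]

The elements $x_1(g)^{2^b}$ and $x_2(g')^{2^b}$ commute. Conjugating by
$\omega$ and using (c), we see that $\prod_{j=1}^mx_j(g)$ commutes with
$\prod_{j=1}^mx_j(g')^{\eta_{j2}}$. As $\eta_{12}=1$, this gives
\begin{equation}\label{3.8}
c:=[x_1(g),x_1(g')]\in K_1\cap(K_2\cdots K_m).
\end{equation}
Being in $K_1$, the element $c$ commutes with $K_j$ and $G^{(j)}$ for $j\neq1$,
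and with the permutations which fix $1$. Being in $K_2\cdots K_m$, it commutes
with $K_1$, $G^{(1)}$ and $J$. Then $c=JcJ\in K_0$, so it commutes with
$\omega$. Hence $c$ is central in $\wi N$. After permuting the indices, we
conclude that $[\wi K,\wi K]$ is central in $\wi N$.

The commutator therefore induces a biadditive, antisymmetric and $H$-invariant
map $\Omega:M\times M\to[\wi K,\wi K]$, whose values generate the target. By
Lemma \ref{t3.2}, $H$-invariance implies that $\Omega(Zv,v')=\Omega(v,Z^*v')$
for every matrix $Z$ over $R$. Apply this to the matrix whose column of index
$0$ is $v$ and whose other columns vanish. One gets
\[
\Omega(v,v')=\phi(v^*v'),\qquad\mbox{where }\phi(z)=\Omega(e_0,e_0z).
\]
By antisymmetry, $\phi(z^*)=-\phi(z)$. Since $2$ is invertible in $R$, it
follows that $\phi(z)=\phi((z-z^*)/2)$. Hence $[\wi K,\wi K]=\phi(R^-)$. By
(\ref{3.4}), the image in $K$ of $\phi(z)$, $z\in R^-$, is $(0,4z)$, which is
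trivial only if $z=0$. This is the required injectivity.
\end{proof}

\subsection{The extension}\label{s3.4}

Let $Q$ be finitely presented, with finite generating set $S=S^{-1}$. Choose a
finite set of words in $S$, called relators, such that the relations $u=1$ for
these words $u$ present $Q$ as a monoid. Let $\ell$ bound their lengths. Fix a
power $\lambda$ of $2$ with
\begin{equation}\label{3.9}
\lambda>(|S|+1)^2,
\end{equation}
and let $\Lambda=\{\lambda^{-1},1,\lambda\}\times\{-\lambda^2,0,1\}$.

Let $\Phi$ be the free group on symbols $U_s$ and $\tau_{s,y}$, for $s\in S$
and $y=(y_1,y_2)\in\Lambda$. We take $G_0=\Phi\times\Phi$ in (\ref{3.1}). For
$i=1,2$, use the symbols of the $i$-th factor to define elements of $A$ by
\begin{equation}\label{3.10}
\Pi_{s,y}=\frac{2+\tau_{s,y}+\tau_{s,y}^{-1}}4,\qquad
\theta_i(s)=\sum_{y\in\Lambda}y_1\Pi_{s,y}U_s,\qquad
\alpha_i(s)=\sum_{y\in\Lambda}y_2\Pi_{s,y}.
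\end{equation}
Extend $\theta_i$ and $\alpha_i$ to all words in $S$ by the rules
\begin{equation}\label{3.11}
\theta_i(uu')=\theta_i(u)\theta_i(u'),\qquad
\alpha_i(uu')=\alpha_i(u)+\theta_i(u)\alpha_i(u')\theta_i(u)^*.
\end{equation}

Let $R$ be the admissible ring defined by the elements $\theta_i(u)-1$ and
$\alpha_i(u)$, where $u$ runs over the relators and $i=1,2$. In $R$, the
elements $\theta_i(u)$ and $\alpha_i(u)$ depend only on the value of $u$ in
$Q$. We thus get homomorphisms $\theta_i:Q\to R^\times$ and maps
$\alpha_i:Q\to R$ with self-adjoint values, which satisfy (\ref{3.11}). The
elements of index $1$ and their adjoints commute with those of index $2$.

Let $N$ be the group (\ref{3.7}) for this ring, and put
$\theta=\theta_1\theta_2$. By (\ref{3.3}), $Q$ acts on $N$ by the automorphisms
\begin{equation}\label{3.12}
q\cdot(v,z,h)=\big(v\,\theta(q)^*,\ \theta(q)z\,\theta(q)^*,\ h\big).
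\end{equation}
We twist the semidirect product by the cup product of $\alpha_1$ and
$\alpha_2$. More precisely, set
\begin{equation}\label{3.13}
c(q,q')=(t-t^{-1})\,\alpha_1(q)\big(\alpha_2(qq')-\alpha_2(q)\big)\in R^-.
\end{equation}
From (\ref{3.11}), one has
\[
q\cdot c(q',q'')=(t-t^{-1})\big(\alpha_1(qq')-\alpha_1(q)\big)
\big(\alpha_2(qq'q'')-\alpha_2(qq')\big).
\]
Hence $c(q,q')+c(qq',q'')=q\cdot c(q',q'')+c(q,q'q'')$. That is, $c$ is a
normalized $2$-cocycle with values in the center of $N$.

\begin{defn}\label{t3.4}
Let $\Gamma$ be the set $N\times Q$ with the group law
\begin{equation}\label{3.14}
(n,q)(n',q')=\big(n\,(q\cdot n')\,c(q,q'),\ qq'\big).
\end{equation}
\end{defn}

By Theorem \ref{t3.3}, $\Gamma$ is an extension of $Q$ by a finitely presented
group.

\subsection{An inequality for loops}\label{s3.5}

Give $Q$ the word metric of $S$. Let $f_1,f_2:Q\to\bZ$ be $1$-Lipschitz
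functions. Let $\chi_i$ be the characteristic function of $\{f_i>0\}$, and set
\[
w_i=\lambda^{-|f_i|},\qquad w=w_1w_2.
\]

\begin{prop}\label{t3.5}
Suppose that $\Gamma\to Q$ has a quasi-isometric section. Then there is $C>0$
such that, for all $f_1,f_2$ as above and every closed edge path
$x_0,x_1,\dots,x_k=x_0$ in the Cayley graph of $Q$,
\begin{equation}\label{3.15}
\Big|\sum_{j=1}^k\chi_1(x_{j-1})\big(\chi_2(x_j)-\chi_2(x_{j-1})\big)\Big|^{1/2}
\leq C\sum_{j=0}^{k-1}w(x_j).
\end{equation}
\end{prop}

\begin{proof}
We begin by associating a representation of $R$ to $(f_1,f_2)$. If
$\chi_i(xs)\neq\chi_i(x)$, then $f_i(x)$ is $0$ or $1$. It follows that for all
$x\in Q$ and $s\in S$,
\begin{equation}\label{3.16}
\left(\frac{w_i(xs)}{w_i(x)},\ \frac{\chi_i(xs)-\chi_i(x)}{w_i(x)^2}\right)
\in\Lambda.
\end{equation}
Let the $i$-th factor of $G_0$ act on the $i$-th factor of
${\cal H}=l^2(Q)\otimes l^2(Q)$ as follows. The symbol $U_s$ acts by right
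translation, where $(U_q\psi)(x)=\psi(xq)$ for $q\in Q$. The symbol
$\tau_{s,y}$ acts by multiplication by the function which is $1$ where
(\ref{3.16}) equals $y$, and $-1$ elsewhere. For a word $u$ with value $q$,
induction on the length in (\ref{3.11}) gives
\begin{equation}\label{3.17}
\theta_i(u)=\frac{w_i(\,\cdot\,q)}{w_i}\,U_q,\qquad
\alpha_i(u)=\frac{\chi_i(\,\cdot\,q)-\chi_i}{w_i^2}.
\end{equation}
In particular, the defining relations of $R$ are satisfied, and we have a
representation of $R$ on ${\cal H}$.

Let $\xi=\delta_{x_0}\otimes\delta_{x_0}$. For $v\in M$, we regard $v\xi$ as a
vector of ${\cal H}^{m+1}$. For $n=(v,z,h)\in N$, define
\[
|n|=\max\big\{\|v\xi\|,\ |\langle z\xi,\xi\rangle|^{1/2}\big\}.
\]
Since $H$ acts unitarily on ${\cal H}^{m+1}$, formula (\ref{3.3}) and the
Cauchy-Schwarz inequality give
\begin{equation}\label{3.18}
|nn'|\leq|n|+|n'|.
\end{equation}
By (\ref{3.12}), (\ref{3.17}) and the remark after Definition \ref{t3.1},
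\begin{equation}\label{3.19}
|q\cdot n|\leq C_n\|\theta(q)^*\xi\|=C_n\frac{w(x_0q)}{w(x_0)},
\end{equation}
where $C_n$ depends only on $n$, and not on $f_1$, $f_2$, $x_0$ or $q$.

Now let $\sigma$ be a quasi-isometric section. Write $x_j=x_{j-1}s_j=x_0q_j$
and
\[
\sigma(x_{j-1})^{-1}\sigma(x_j)=(n_j,s_j).
\]
The $n_j$ belong to a finite set which depends only on $\sigma$. Let $C$ be the
maximum of $C_n$ on this set. The product of the elements $(n_j,s_j)$ is
trivial. By (\ref{3.14}), this means that
\begin{equation}\label{3.20}
(q_0\cdot n_1)(q_1\cdot n_2)\cdots(q_{k-1}\cdot n_k)=(0,-z,1),\qquad
z=\sum_{j=1}^kc(q_{j-1},s_j).
\end{equation}
From (\ref{3.18})-(\ref{3.20}), we obtain
\begin{equation}\label{3.21}
|\langle z\xi,\xi\rangle|^{1/2}\leq\frac C{w(x_0)}\sum_{j=0}^{k-1}w(x_j).
\end{equation}
On the other hand, (\ref{3.13}) and (\ref{3.17}) give
\[
\langle z\xi,\xi\rangle=\frac{\zeta-\overline\zeta}{w(x_0)^2}\sum_{j=1}^k
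\big(\chi_1(x_{j-1})-\chi_1(x_0)\big)\big(\chi_2(x_j)-\chi_2(x_{j-1})\big).
\]
The terms containing $\chi_1(x_0)$ add up to zero, as the path is closed. Since
$|\zeta-\overline\zeta|>1$, (\ref{3.15}) follows from (\ref{3.21}).
\end{proof}

\subsection{A proof of Theorem \ref{t1.1}}\label{s3.6}

Suppose first that $Q$ has a free subgroup $Q_0$ of finite index, and consider
any extension (\ref{1.1}). There is a homomorphic section $\sigma_0$ over
$Q_0$. Choose representatives $q_i$ of the cosets $Q_0\backslash Q$ and lifts
$\gamma_i$ of them, and set $\sigma(qq_i)=\sigma_0(q)\gamma_i$ for $q\in Q_0$.
Then $\sigma(qq_i)^{-1}\sigma(qq_is)$ depends only on $i$ and $s$. Thus ii)
implies i).

Suppose now that $Q$ is not virtually free. Then its Cayley graph is not
quasi-isometric to a tree (cf. \cite{An}). We use Manning's criterion
\cite[Theorem 4.6]{Ma}: a geodesic metric space is quasi-isometric to a
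simplicial tree if and only if there is $\delta>0$ such that any two points
have a midpoint which lies at distance less than $\delta$ from every path
joining them. The way finite presentability enters the next lemma is close to
\cite{FW}.

\begin{lemma}\label{t3.6}
For every integer $\rho\geq1$, there is a geodesic edge path
$x_0,\dots,x_{4\rho}$, with midpoint $o=x_{2\rho}$, whose endpoints can be
joined by an edge path in
\[
{\cal A}=\{x\in Q:\ 2\rho\leq{\rm dist}(o,x)\leq2\rho+\ell\}.
\]
\end{lemma}

\begin{proof}
Manning's condition fails for $\delta=2\rho+3$. Hence there are a geodesic
segment and a path joining its ends which stays at distance at least $\delta$
from its midpoint. Let $o$ be a vertex of the segment nearest to the midpoint,
and let $x_0,\dots,x_{4\rho}$ be the subsegment centered at $o$. Then
$x_{4\rho}$ is joined to $x_0$ by an edge path outside the ball
${\cal U}=\{x:{\rm dist}(o,x)<2\rho\}$.

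Let ${\cal A}_0$ be the set of vertices which can be joined to $x_0$ inside
${\cal A}$. Define a function $\mu$ on oriented edges, equal to $1$ on the
edges from ${\cal U}$ to ${\cal A}_0$, to $-1$ on their opposites, and to $0$
on the others. A loop labelled by a relator either misses ${\cal U}$ or lies in
${\cal U}\cup{\cal A}$. In the second case, each of its maximal subpaths
outside ${\cal U}$ is either contained in ${\cal A}_0$ or disjoint from it. In
both cases, the sum of $\mu$ along the loop is zero. Since the relators present
$Q$, the sum of $\mu$ along every closed edge path is zero.

Apply this to the geodesic from $x_0$ to $x_{4\rho}$, followed by the path
outside ${\cal U}$. The first edge contributes $-1$, and the only other edge
which can contribute is the one which ends the geodesic. Hence
$x_{4\rho}\in{\cal A}_0$.
\end{proof}

Close up the geodesic of Lemma \ref{t3.6} by a simple path in ${\cal A}$. We
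obtain a closed edge path $x_0,\dots,x_k$ with
\begin{equation}\label{3.22}
k\leq4\rho+(|S|+1)^{2\rho+\ell}.
\end{equation}
Take
\[
f_1=\rho-{\rm dist}(o,\cdot),\qquad f_2={\rm dist}(x_0,\cdot)-2\rho.
\]
On the geodesic, $|f_2|={\rm dist}(o,\cdot)$, so that $|f_1|+|f_2|\geq\rho$. On
${\cal A}$, one has $f_1\leq-\rho$. Thus $w\leq\lambda^{-\rho}$ along the whole
path.

The function $\chi_1$ vanishes on ${\cal A}$. Along the geodesic, $\chi_2$
changes exactly once, from $0$ to $1$ on the edge which leaves $o$, and
$\chi_1(o)=1$. Hence the left hand side of (\ref{3.15}) equals $1$.

If the extension of Definition \ref{t3.4} had a quasi-isometric section,
Proposition \ref{t3.5} and (\ref{3.22}) would give
\[
1\leq C\big(4\rho+(|S|+1)^{2\rho+\ell}\big)\lambda^{-\rho}
\qquad\mbox{for all }\rho\geq1.
\]
By (\ref{3.9}), the right hand side tends to $0$ as $\rho\to+\infty$. This
contradiction shows that i) implies ii), and Theorem \ref{t1.1} is proved.

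\begin{Rem}\label{t3.7}
Let $Q$ be the fundamental group of a closed surface of genus at least two. By
Lemma \ref{t2.1}, the extension of Definition \ref{t3.4} is not induced by any
action of $Q$ on a closed manifold. We do not claim that it is the homotopy
sequence of a bundle with closed fiber. In particular, Theorem \ref{t1.1} does
not decide the flatness question for bundles over surfaces which is discussed
in \cite{MT}.
\end{Rem}

\begin{thebibliography}{BRW}

\bibitem[Ab]{Ab} H. Abels, An example of a finitely presented solvable group.
In: {\it Homological Group Theory}, London Math. Soc. Lecture Note Ser. 36,
1979.

\bibitem[Ag]{Ag} S. Agmon, {\it Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}. Princeton Univ. Press, 1982.

\bibitem[An]{An} Y. Antol\'{\i}n, On Cayley graphs of virtually free groups.
{\it Groups Complex. Cryptol.} 3 (2011).

\bibitem[AM]{AM} D. Ascari and F. Milizia, Weakly bounded cohomology classes
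and a counterexample to a conjecture of Gromov. {\it Geom. Funct. Anal.} 34
(2024).

\bibitem[Ba]{Ba} G. Baumslag, A finitely presented metabelian group with a free
abelian derived group of infinite rank. {\it Proc. Amer. Math. Soc.} 35 (1972).

\bibitem[BRW]{BRW} A. Brown, F. Rodriguez Hertz and Z. Wang, Global smooth and
topological rigidity of hyperbolic lattice actions. {\it Ann. of Math.} 186
(2017).

\bibitem[CW]{CW} A. M. Childs and N. Wiebe, Hamiltonian simulation using linear
combinations of unitary operations. {\it Quantum Inf. Comput.} 12 (2012).

\bibitem[FS]{FS} R. Frigerio and A. Sisto, Central extensions and bounded
cohomology. {\it Ann. H. Lebesgue} 6 (2023).

\bibitem[FW]{FW} K. Fujiwara and K. Whyte, A note on spaces of asymptotic
dimension one. {\it Algebr. Geom. Topol.} 7 (2007).

\bibitem[Ge]{Ge} S. M. Gersten, Bounded cocycles and combings of groups.
{\it Internat. J. Algebra Comput.} 2 (1992).

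\bibitem[Gr]{Gr} M. Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory.
{\it J. Differential Geom.} 33 (1991).

\bibitem[KL]{KL} B. Kleiner and B. Leeb, Groups quasi-isometric to symmetric
spaces. {\it Comm. Anal. Geom.} 9 (2001).

\bibitem[KM]{KM} S. Krsti\'c and J. McCool, Presenting
$GL_n(k\langle T\rangle)$. {\it J. Pure Appl. Algebra} 141 (1999).

\bibitem[MT]{MT} K. Mann and B. Tshishiku, Realization problems for
diffeomorphism groups. arXiv:1802.00490.

\bibitem[Ma]{Ma} J. F. Manning, Geometry of pseudocharacters. {\it Geom.
Topol.} 9 (2005).

\bibitem[MQ]{MQ} G. A. Margulis and N. Qian, Rigidity of weakly hyperbolic
actions of higher real rank semisimple Lie groups and their lattices.
{\it Ergodic Theory Dynam. Systems} 21 (2001).

\bibitem[MM]{MM} Y. Matsushima and S. Murakami, On vector bundle valued
harmonic forms and automorphic forms on symmetric Riemannian manifolds.
{\it Ann. of Math.} 78 (1963).

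\bibitem[MS]{MS} M. Mj and P. Sardar, A combination theorem for metric bundles.
{\it Geom. Funct. Anal.} 22 (2012).

\bibitem[Mo]{Mo} L. Mosher, Hyperbolic extensions of groups. {\it J. Pure Appl.
Algebra} 110 (1996).

\bibitem[NR]{NR} W. D. Neumann and L. Reeves, Central extensions of word
hyperbolic groups. {\it Ann. of Math.} 145 (1997).

\bibitem[P]{P} A. Pal, Relative hyperbolic extensions of groups and
Cannon-Thurston maps. arXiv:0801.0933.

\bibitem[R]{R} M. S. Raghunathan, On the first cohomology of discrete subgroups
of semisimple Lie groups. {\it Amer. J. Math.} 87 (1965).

\bibitem[T]{T} R. Tang, Epimorphism classes and relatively maximal metrics in
large-scale geometry. arXiv:2512.13378.

\end{thebibliography}
\end{document}
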